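\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{label=(\roman*),leftmargin=2.15em,itemsep=0.15em,topsep=0.35em}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\calR}{\mathcal R}

\title[The Gross Property and the Growth of Entire Relations]
{The Gross Property and the Growth of Entire Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gross's star theorem of 1918 continues a local inverse of a meromorphic
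function along almost every ray. Nadi has shown that an implicit function
defined by an entire relation $F(z,w)=0$ may instead blow up on every ray.
We determine how fast $F$ must grow for this to happen. If
$\int^\infty\log r\,dr/(r\log M_F(r))$ diverges, then Gross's conclusion
holds. Below every nondecreasing majorant for which this integral
converges, we construct an irreducible $F$ with an implicit germ that tends
to infinity at a finite distance on every ray. In particular, $F$ can have
order zero. We also give a necessary and sufficient condition for arbitrary
majorants in two variables that have finite order in $z$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Throughout, $\D$ is the unit disc and $y^+=\max\{y,0\}$. For an entire
function $F$ on $\C^2$, put
\[
 M_F(r,s)=\max\{|F(z,w)|:|z|\leq r,\ |w|\leq s\},
 \qquad M_F(r)=M_F(r,r).
\]
We call $F$ \emph{irreducible} if its divisor is one irreducible curve
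with multiplicity one. When $F(z_0,w_0)=0$ and $F_w(z_0,w_0)\ne0$, the
equation $F(z,\varphi(z))=0$ has exactly one holomorphic solution near
$z_0$ with $\varphi(z_0)=w_0$. In the terminology of \cite{Nadi}, $\varphi$
is a \emph{regular implicit germ} of $F$, and it has the \emph{Gross
property} if it continues analytically along almost every ray issuing from
$z_0$. We say that $\varphi$ \emph{blows up on every ray} if, for each
$\theta$, there is $R_\theta\in(0,\infty)$ such that $\varphi$ continues
along $z_0+\rho e^{i\theta}$, $0\leq\rho<R_\theta$, and the modulus of the
continuation tends to infinity as $\rho\to R_\theta$.

In 1918, Gross established this property for the relation $z=f(w)$, where
$f$ is meromorphic in the plane \cite{Gross}. The exceptional directions
can form a set of positive capacity \cite{NadiCapacity}. In 1926, Julia
studied the singularities of implicit functions defined by general entire
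relations \cite{Julia}, and in 1936 Sto\"ilow showed that such a function
can be continued along a small perturbation of any given path
\cite{Stoilow}. Eremenko asked whether it must also have the Gross property
\cite{Eremenko}.

In 2026, Nadi answered this question by constructing a regular implicit
germ that blows up on every ray \cite{Nadi}. The construction starts from
the universal covering of $\C\setminus\{0,1\}$ and from a Riemann surface
of a kind introduced by Stephenson \cite{Stephenson}. The function $F$ is
then supplied by Cartan's Theorem~B, without an estimate of its growth.
Since the entire relations met in analysis usually have finite order, this
leaves the following question.

\medskip
\noindent\textbf{The growth problem.}
Which bounds on the growth of $F$ force its regular implicit germs to have
the Gross property? Is finite order enough?
\medskip

Our first theorem gives the exact answer in terms of $M_F(r)$.

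\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumer\end{enumerate}
\end{theorem}
\end{document}
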